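\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A counting proof of linear distortion growth]{On homotopy distortion growth: a counting proof of Shchur's linear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Shchur's linear lower bound on the distortion of homotopy equivalences between hyperbolic cones over tori. The transport of Poincar\'e inequalities is replaced by a count of boxes and by the fact that a circle map of non-zero degree is onto. The same count shows that the growth is linear exactly when the exponents of the two cones are not proportional.
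\end{abstract}

\keywords{Quasi-isometric embeddings, distortion growth, hyperbolic spaces, length-area method}
\subjclass[2020]{51F30}

\maketitle

\section{Introduction}

In this note we give a short proof of the main theorem of V.~Shchur's paper \cite{Shchur} on the quantitative quasi-isometry problem. That problem asks how fast $\lambda+c$ must grow with $R$ when a ball of radius $R$ in one space is $(\lambda,c)$-quasi-isometrically embedded in another.

\subsection{Main result}

For $0<\mu_1\le\dots\le\mu_n$, let $Z_\mu$ be the manifold $\T^n\times\R$, $\T=\R/\Z$, with the negatively curved metric $dt^2+\sum_i e^{2\mu_it}dx_i^2$. Write $|\mu|=\sum_i\mu_i$.

\begin{theorem}[Shchur]\label{rough}
(Informal version of Theorem \ref{main}.) If a $(\lambda,c)$-quasi-isometric embedding of the ball of radius $R$ about the origin of $Z_\mu$ into $Z_{\mu'}$ is a homotopy equivalence, then
$$\lambda+c\ \ge\ \mathrm{const}\left(\frac{|\mu|}{\mu_n}-\frac{|\mu'|}{\mu'_n}\right)R.$$
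\end{theorem}

This says nothing when the difference in parentheses is negative or zero. Our argument covers those cases too: for large $R$ the least possible value of $\lambda+c$ is comparable to
$$1+R\,\max_i\left|\frac{\mu_i}{|\mu|}-\frac{\mu'_i}{|\mu'|}\right|,$$
see Theorem \ref{sharp}.

Qualitative counterparts are known for the universal covers. If these are quasi-isometric, then $\mu$ and $\mu'$ are proportional (Pansu \cite{Pansu08}; see also Xie \cite{Xie} and Sequeira \cite{Sequeira}). Pallier \cite{Pallier} extended this to sublinearly bi-Lipschitz equivalences. Those theorems concern maps defined on the whole space. For Theorem \ref{rough} itself we know of no earlier proof other than the one in \cite{Shchur}.

\subsection{Proof}

The argument of \cite{Shchur} lifts the embedding to double covers, uses kernels to transport and regularise a test function, and compares the outcome with an $L^p$ Poincar\'e inequality on the ball, for $p$ close to a critical exponent. We need none of these steps.

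We restrict the embedding $f$ to one torus $\{t=r\}$, with $r$ close to $R$. For some $j$, the circles in direction $j$ have images which wind around the last circle of $Z_{\mu'}$. Replace the $j$-th coordinate of each point by the last circle coordinate of its image. This gives a surjection $F$ of the torus onto itself. Now cut the torus into pieces which are small and have small images under $f$. The volumes of their images under $F$ add up to at least $1$, and taking the logarithm of this inequality gives the theorem.

Two ideas are retained from \cite[Section 7.5]{Shchur}: a circle coordinate of the target varies slowly at large height, and there is little room at small height. Playing the length of a family of curves against volume is the classical length-area method, which Pansu \cite{Pansu89} used on the ideal boundaries of the universal covers. Bounding a volume from below by means of a map which is onto for topological reasons goes back to Besicovitch \cite{Besicovitch}; Kinneberg \cite{Kinneberg} has a version for finite covers.

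The whole proof is in Section \ref{sec:lower}. Sections \ref{sec:sharp} and \ref{sec:examples} are complements.

\section{Basic definitions}

We follow the conventions of \cite{Shchur}.

\begin{definition}
Let $\lambda\ge1$ and $c\ge0$. A map $f$ between metric spaces is a \emph{$(\lambda,c)$-quasi-isometric embedding} if, for all $z$ and $w$,
\begin{equation}\label{qi}
d(f(z),f(w))\le\lambda\, d(z,w)+c
\qquad\text{and}\qquad
d(z,w)\le\lambda\, d(f(z),f(w))+c.
\end{equation}
\end{definition}

Throughout, $0<b\le a$ are fixed, and
$$b\le\mu_1\le\dots\le\mu_n\le a,\qquad b\le\mu'_1\le\dots\le\mu'_n\le a.$$
We put $Z=Z_\mu$, $Z'=Z_{\mu'}$ and
$$\kappa=|\mu|/|\mu'|\in[b/a,\,a/b].$$
On both spaces the coordinates are called $x_1,\dots,x_n\in\T$ and $t\in\R$, and $t$ is the \emph{height}. The base points $O$ and $O'$ are the origins, and $B(R)$ is the ball of radius $R$ about $O$. Subsets carry the ambient distance. In particular, for $r\ge0$ the torus $T_r=\T^n\times\{r\}\subset Z$ has diameter at most $2r+n$ and lies in $B(r+n)$, as one sees by travelling through $T_0$.

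\begin{definition}
The \emph{homotopy distortion growth} $D_{hG}(R)$ is the infimum of $\lambda+c$ over all $(\lambda,c)$-quasi-isometric embeddings $B(R)\to Z'$ which are homotopy equivalences and send $O$ to $O'$.
\end{definition}

\begin{definition}
The \emph{winding matrix} $A$ of a continuous map $f:T_r\to Z'$ is the matrix of the induced homomorphism $\Z^n\to\Z^n$ of fundamental groups. Thus $A_{kj}$ is the degree of $x_k\circ f$ on any circle of $T_r$ along which only $x_j$ varies.
\end{definition}

\section{Lower bound on distortion growth}\label{sec:lower}

\subsection{Statement of results}

\begin{theorem}\label{main}
There is a constant $G=G(n,a,b)>0$ with the following property. Let $R>0$, and let $f:B(R)\to Z'$ be a continuous $(\lambda,c)$-quasi-isometric embedding which is injective on fundamental groups. Then
$$\lambda+c\ \ge\ G\,\Delta\, R,\qquad\text{where}\quad\Delta=\frac{|\mu|}{\mu_n}-\frac{|\mu'|}{\mu'_n}.$$
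In particular $D_{hG}(R)\ge G\Delta R$.
\end{theorem}

\begin{remark}\label{compare}
The precise statement in \cite[Theorem 5]{Shchur} is that, when $\Delta>0$,
$$D_{hG}(R)\ge\min\{G_1\Delta R-G_2,\ R/8\}.$$
Theorem \ref{main} gives this with $G_1=G$ and $G_2=0$. (If one also allows $0<\lambda<1$ in \eqref{qi}, replace such a $\lambda$ by $1$ and take $G_2=1$.) In \cite{Shchur} the constants are written as functions of $a$ and $b$, and their dependence on $n$ appears in Section 7.4 there. We show in Section \ref{dimension} that this dependence is unavoidable.
\end{remark}

The theorem follows from an estimate on a single torus.

\begin{proposition}\label{key}
There is a constant $C=C(n,a,b)>0$ with the following property. Let $r\ge0$, and let $f:T_r\to Z'$ be a continuous $(\lambda,c)$-quasi-isometric embedding with winding matrix $A$. If $A_{kj}\ne0$, then
$$(\kappa\mu'_k-\mu_j)\,r\le C(\lambda+c).$$
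\end{proposition}

\subsection{Projections and boxes}

The next lemma is stated for $Z$, and applies to $Z'$ with $\mu'$ in place of $\mu$.

\begin{lemma}\label{boxes}
Let $h\in\R$.
\begin{enumerate}
\item[(i)] If a compact set $E\subset\{t\ge h\}$ has diameter at most $D$, then $x_i(E)\subset\T$ has measure at most $2De^{aD}e^{-\mu_ih}$.
\item[(ii)] The slab $\{h\le t\le h+1\}$ is a union of compact sets of diameter at most $n+2$, called boxes. There are at most $2^ne^{|\mu|h}$ of them if $h\ge0$, and there is only one if $h\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A shortest path between two points of $E$ stays in $\{t\ge h-D\}$, where the length element is at least $e^{\mu_i(h-D)}|dx_i|$. So $x_i$ moves by at most $De^{\mu_i(D-h)}$ along it.

(ii) For each $i$, cut the $i$-th circle into $\lceil e^{\mu_ih}\rceil$ equal closed arcs. The boxes are the products of $n$ such arcs with $[h,h+1]$. Two points of a box are joined by two vertical segments and $n$ coordinate segments at height $h$, each of length at most $1$.
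\end{proof}

\subsection{Proof of Proposition \ref{key}}

If $n=1$ then $\kappa\mu'_1=\mu_1$, so we assume $n\ge2$. Put
$$Q=\lambda+c\ge1,\qquad H=\kappa r,\qquad \alpha=|\mu|-\mu_j,\qquad \alpha'=|\mu'|-\mu'_k\ge b.$$
The height $H$ is chosen so that $|\mu'|H=|\mu|r$.

\medskip
\emph{Step 1: a surjection.} Define $F:T_r\to\T^n$ by
$$F(z)=\big(x_1(z),\dots,x_{j-1}(z),\ x_k(f(z)),\ x_{j+1}(z),\dots,x_n(z)\big).$$
It maps each circle in direction $j$ to the corresponding circle of $\T^n$ with degree $A_{kj}\neq0$. Hence $F$ is onto, and $\vol F(T_r)=1$, where $\vol$ is Lebesgue measure on $\T^n$.

\medskip
\emph{Step 2: small sets.} Call a compact set $E\subset T_r$ \emph{small} if $E$ or $f(E)$ has diameter at most $n+2$. By \eqref{qi}, both then have diameter at most $D=(n+2)Q$. The set $F(E)$ lies in the product of $x_k(f(E))$ and the sets $x_i(E)$, $i\ne j$. So if $E$ is small and $f(E)\subset\{t\ge h\}$, Lemma \ref{boxes}(i) gives
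\begin{equation}\label{small}
\vol F(E)\le M e^{-\alpha r}\min\{1,e^{-\mu'_kh}\},\qquad\text{where } M=(2De^{aD})^n.
\end{equation}

\medskip
\emph{Step 3: counting.} Using Lemma \ref{boxes}(ii), we cover $T_r$ by three families of small sets, according to the height of the image.
\begin{itemize}
\item \emph{Above $H$.} Intersect $f^{-1}\{t\ge H\}$ with the boxes of the slab $\{r\le t\le r+1\}$ of $Z$. This gives at most $2^ne^{|\mu|r}=2^ne^{|\mu'|H}$ sets, to which \eqref{small} applies with $h=H$.
\item \emph{Between $0$ and $H$.} For each integer $m\in[0,H]$, take the preimages of the boxes of the slab $\{m\le t\le m+1\}$ of $Z'$. This gives at most $2^ne^{|\mu'|m}$ sets, to which \eqref{small} applies with $h=m$.
\item \emph{Below $0$.} Do the same for the integers $m<0$, where each slab is a single box. Since $f(T_r)$ has diameter at most $(2r+n)Q$, at most $(2r+n)Q+2$ of these preimages are non-empty.
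\end{itemize}
Summing \eqref{small} over the three families, we obtain
$$1=\vol F(T_r)\le Me^{-\alpha r}\Big[\,2^ne^{\alpha'H}+2^n\sum_{0\le m\le H}e^{\alpha'm}+(2r+n)Q+2\,\Big].$$
The geometric sum is at most $e^{\alpha'H}/(1-e^{-b})$, and $e^{\alpha'H}\ge1+b^2r/a$. So the bracket is at most $C_0Qe^{\alpha'H}$ with $C_0=C_0(n,a,b)$. Taking logarithms,
$$(\kappa\mu'_k-\mu_j)\,r=\alpha r-\alpha'H\le\log(C_0Q)+n\log(2D)+naD.$$
Since $D=(n+2)Q$, the right-hand side is at most $CQ$ with $C=C_0+n(n+2)(2+a)$. \qed

\subsection{Proof of Theorem \ref{main}}\label{deduction}

Put $C_1=C+na^2/b$. We claim that
\begin{equation}\label{last}
(\kappa\mu'_n-\mu_n)\,R\le C_1(\lambda+c).
\end{equation}
For $R\le n$ this holds because $\kappa\mu'_n\le a^2/b$ and $\lambda+c\ge1$. For $R>n$, let $r=R-n$. The torus $T_r$ is a retract of $B(R)$, by vertical projection, so the restriction of $f$ to $T_r$ is injective on fundamental groups. Its winding matrix therefore has non-zero determinant, and $A_{nj}\ne0$ for some $j$. As $\mu_j\le\mu_n$, Proposition \ref{key} gives $(\kappa\mu'_n-\mu_n)(R-n)\le C(\lambda+c)$, and \eqref{last} follows.

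Finally,
$$\Delta=\frac{|\mu'|}{\mu_n\mu'_n}\,(\kappa\mu'_n-\mu_n)
\qquad\text{and}\qquad 0<\frac{|\mu'|}{\mu_n\mu'_n}\le\frac nb .$$
So the theorem holds with $G=b/(nC_1)$. \qed

\section{The exact order of growth}\label{sec:sharp}

So far we have used only the last row of $A$. The other rows give a lower bound which is attained, up to constants, by a radial map. The upper bound below is a rescaled form of the one in \cite[Section 10.1]{Shchur}; we prove it directly in order to follow the constants.

\begin{theorem}\label{sharp}
Let $\delta=\max_i|\kappa\mu'_i-\mu_i|$, and let $C_1$ be as in \eqref{last}. For $R>n$,
$$\max\left\{1,\frac{\delta R}{nC_1}\right\}\ \le\ D_{hG}(R)\ \le\ \frac ab+\frac{6a^2}{b^3}\,\delta R.$$
Thus, as $R\to\infty$, $D_{hG}(R)$ stays bounded if $\mu$ and $\mu'$ are proportional, and grows linearly otherwise.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $f$ and $A$ be as in Section \ref{deduction}, and fix $i$. The first $i$ columns of $A$ are linearly independent, so they are not all supported in the first $i-1$ rows. Hence $A_{kj}\ne0$ for some $j\le i\le k$. Since $\kappa\mu'_i-\mu_i\le\kappa\mu'_k-\mu_j$, the proof of \eqref{last} gives
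$$(\kappa\mu'_i-\mu_i)\,R\le C_1(\lambda+c),\qquad i=1,\dots,n.$$
The left-hand sides add up to zero, so each of them is also at least $-(n-1)C_1(\lambda+c)$.

\medskip
\emph{Upper bound.} Put $\nu=\kappa\mu'$, $\beta=b^2/a$ and $s=3\delta R/\beta$. All $\mu_i$ and $\nu_i$ are at least $\beta$. Let $d_\mu$ and $d_\nu$ be the distances of $Z_\mu$ and $Z_\nu$, and let $z,w\in\T^n\times[-R,R]$. A shortest path from $z$ to $w$ in $Z_\mu$ has length at most $2R+n$, so it stays in $\{|t|\le3R\}$. There
$$\nu_i(t-s)\le\mu_it+3\delta R-\beta s=\mu_it.$$
So after a downward translation by $s$, its length in $Z_\nu$ is at most $d_\mu(z,w)$. Adding two vertical segments, and then exchanging the roles of $\mu$ and $\nu$, we get $|d_\mu(z,w)-d_\nu(z,w)|\le2s$.

The map $\Theta(x,t)=(x,\kappa t)$ is an $(a/b)$-bi-Lipschitz homeomorphism $Z_\nu\to Z'$. On $B(R)\subset Z$ it is therefore an $(a/b,\,2sa/b)$-quasi-isometric embedding, and it sends $O$ to $O'$.

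It remains to see that the inclusion $B(R)\subset Z$ is a homotopy equivalence. It suffices to show that $t\mapsto d(O,(x,t))$ is convex for each $x$, for then $B(R)$ deformation retracts vertically onto $T_0$. After reflections we may assume $x\in[0,1/2]^n$. Let $\tilde Z=\R^n\times\R$ be the universal cover. The covering map $\tilde Z\to Z$ is $1$-Lipschitz. So is the folding map $Z\to\tilde Z$ which replaces each circle coordinate by its distance to $0$. Hence $d(O,(x,t))$ is the distance from the origin to $(x,t)$ in $\tilde Z$. This is convex in $t$, because $\tilde Z$ is complete, simply connected and negatively curved, and vertical lines are geodesics.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Linear growth with $\Delta=0$}

For $\mu=(1,3,4)$ and $\mu'=(2,2,4)$ we have $\Delta=0$, so Theorem \ref{main} gives no information in either direction. But $\delta=1$, and by Theorem \ref{sharp} the growth is linear in both directions.

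\subsection{Dependence on the dimension}\label{dimension}

Let $n\ge2$, $b=1$, $a=2$, $\mu=(1,\dots,1)$ and $\mu'=(1,\dots,1,1+1/n)$. Then
$$\Delta=\frac{n-1}{n+1}\ge\frac13,\qquad\delta=\frac{n-1}{n^2+1}\le\frac1n,$$
and Theorem \ref{sharp} gives $D_{hG}(R)\le2+24R/n$ for $R>n$. Letting $R\to\infty$ in the inequality of Remark \ref{compare}, we find $\min\{G_1/3,1/8\}\le24/n$. So no positive $G_1$ works in all dimensions.

\end{document}
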